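\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\acc}{\operatorname{AC}_*}
\newcommand{\ul}{\underline}

\begin{document}

\title[Andrews--Curtis complexity]{A short proof of Bridson's bounds on Andrews--Curtis complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson encoded the word problem of a group of deficiency one in a family of balanced presentations, and so obtained presentations of the trivial group whose shortest Andrews--Curtis trivialisations outgrow every tower of exponentials of fixed height. We give a short proof of his theorem. The main step is a pigeonhole count of the corners of a 4-valent plane graph. The area estimate for the explicit examples comes from summing one function along a loop.
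\end{abstract}

\maketitle

\section{Introduction}

A finite presentation with as many relators as generators is called \emph{balanced}. Andrews and Curtis \cite{AC} conjectured that if such a presentation $\PP$ defines the trivial group, then its relators can be turned into its generators by inverting them, conjugating them and multiplying them by one another. When this is possible, $\PP$ is \emph{AC-trivialisable}, and we write $\acc(\PP)$ for the least number of moves needed. (Section~\ref{s:moves} says how moves are counted.)

Bridson \cite{B} and Lishak \cite{L} showed independently that $\acc(\PP)$ can be enormous when $\PP$ is short. The purpose of this article is to give a simpler proof of Bridson's Main Theorem. We start with its concrete form. Let $\Delta(0)=2$ and $\Delta(m+1)=2^{\Delta(m)}$.

\begin{thmA}\label{t:tower}
For all $k\ge4$ and $n\ge1$ there is an explicit balanced presentation $\Q_n$ of the trivial group, on $k$ generators, such that
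\begin{enumerate}
\item $\Q_n$ is AC-trivialisable;
\item its relators have total length at most $22n+k+14$;
\item every trivialisation of $\Q_n$ takes at least $\Delta(\lfloor\log_2n\rfloor)$ moves.
\end{enumerate}
\end{thmA}

The length bound stated in \cite{B} is $24(n+1)$. Item (2) gives this for all $n$ if $k\le12$, and for $n\ge(k-10)/2$ in general. Some such proviso is needed, since the total length is at least $k$.

Lower bounds on $\acc$ come from lower bounds on area. Let $|\PP|$ be the group defined by $\PP=\langle\A\mid\R\rangle$. For $v$ in the free group $F(\A)$, let $\area_\PP(v)$ be the least $N$ such that $v$ is a product of $N$ conjugates of elements of $\R^{\pm1}$; it is $\infty$ if $v\ne1$ in $|\PP|$. Put
$$\area^*_\PP(v)=\min_{p\ne0}\area_\PP(v^p).$$
The difficulty is to bound area from below over a presentation of the trivial group. The following extension of \cite[Theorem 5.1]{B} does this. A hat marks the copy of a word in a second alphabet $\hat\A$.

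\begin{thmA}\label{t:area}
Let $\PP=\langle\A\mid\R\rangle$, let $a\in\A^{\pm1}$ and let $u_0,\dots,u_3\in F(\A)$. Suppose that, in $|\PP|$, the subgroup $\langle a\rangle$ is infinite and meets each $\langle u_i\rangle$ trivially. Put
$$\Q=\langle\A,\hat\A\mid\R,\ \hat\R,\ \hat au_0\hat a^{-1}u_1^{-1},\ a\hat u_2a^{-1}\hat u_3^{-1}\rangle.$$
Then every $v\in F(\A)$ satisfies
$$\area_\Q(v)\ge\min\{\area_\PP(v),\ \area^*_\PP(u_0),\dots,\area^*_\PP(u_3)\}.$$
\end{thmA}

Bridson's construction starts from a \emph{seed} $\PP=\langle\A\mid\R\rangle$ with $\A=\{a_0,\dots,a_d\}$ and $\R=\{r_1,\dots,r_d\}$. Let $|r|_0$ count the letters $a_0^{\pm1}$ in $r$, let $\ul r$ be the result of erasing them, and set $\ul\PP=\langle a_1,\dots,a_d\mid\ul r_1,\dots,\ul r_d\rangle$. Each $w\in F(\A)$ gives a balanced presentation
$$\PP_w=\langle\A,\hat\A\mid\R,\ \hat\R,\ \hat a_1a_0\hat a_1^{-1}w^{-1},\ a_1\hat a_0a_1^{-1}\hat w^{-1}\rangle.$$
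Here is the Main Theorem \cite[Theorem 4.3]{B}.

\begin{thmA}\label{t:main}
Suppose that $|\ul\PP|$ is trivial. In $|\PP|$, suppose that $a_0$ and $a_1$ have infinite order, that $w$ is trivial or has infinite order, and that $\langle a_1\rangle$ meets both $\langle a_0\rangle$ and $\langle w\rangle$ trivially.
\begin{enumerate}
\item The group $|\PP_w|$ is trivial exactly when $w=1$ in $|\PP|$.
\item If $w=1$ in $|\PP|$ and $\ul\PP$ is AC-trivialisable, then $\PP_w$ is AC-trivialisable and
$$\log_2\area^*_\PP(w)\le\acc(\PP_w)\le2\acc(\ul\PP)+2\area_\PP(w)+2\sum_{r\in\R}|r|_0+2.$$
\end{enumerate}
\end{thmA}

The lower bound is slightly better than the bound $\log\area^*_\PP(w)-1$ of \cite{B}. Both it and Theorem~\ref{t:tower}(3) still hold if stabilisation is allowed. The upper bound is printed in \cite{B} with $\area^*$ in place of $\area$ and without the final $2$. In that form it is false (Remark~\ref{r:false}). We have stated what Bridson's argument proves: it uses $\area$ throughout, and its final tally omits two conjugations.

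The seed for Theorem~\ref{t:tower} is Baumslag's presentation \cite{Ba}
$$\Sigma=\langle t,x\mid r\rangle,\qquad r=(txt^{-1})\,x\,(txt^{-1})^{-1}x^{-2}.$$

\begin{thmA}\label{t:seed}
For each $m\ge2$ there is a word $w_m$ of length at most $22\cdot2^m-8$, trivial in $|\Sigma|$, with $\area^*_\Sigma(w_m)\ge2^{\Delta(m)}$.
\end{thmA}

The simplification lies in the proofs of Theorems~\ref{t:area} and~\ref{t:seed}. Bridson bounds area over $\PP_w$ by factoring the construction into two push-outs and analysing, in turn, rings, corridors, and the frontier between the two halves of a diagram. He proves non-triviality separately, using Britton's Lemma and an amalgam. One count replaces all of this: a connected 4-valent plane graph with $\nu$ vertices has $\nu+1$ bounded faces, so if two corners are marked at each vertex, then some bounded face has at most one marked corner. For the seed, Bridson passes to an infinite cyclic cover and then to aspherical presentations of iterated Baumslag--Solitar groups, where he invokes Gersten's embedded diagrams \cite{G92}. We evaluate an explicit function at eight points. The only theorems we quote are van Kampen's Lemma and Euler's formula.

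The construction of $\PP_w$, the passage from moves to area and the upper bound are Bridson's, and the words $w_m$ are a variant of those in \cite{G92,Pl,B}. Our count is an instance of the colouring and weight tests of Sieradski \cite{S}, Gersten \cite{G87} and Bogley--Pride \cite{BP}, with ``trivial'' replaced by ``of small area''. Its closest precedent is Lishak's proof \cite{L}, which also applies Euler's formula to an innermost component of a dual graph. That proof develops a quantitative small cancellation theory over HNN extensions and verifies its hypotheses for specially designed relators. It reaches rank 2, which ours does not, but it does not treat general seeds. Bounding area by means of a cochain with bounded coboundary is a known method (see \cite{G98}), and the action on germs used in Section~\ref{s:seed} is folklore. Recently MacManus and Vankov \cite{MV} obtained non-recursive lower bounds, for presentations that are not known to be AC-trivialisable.

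\section{Moves and Area}\label{s:moves}

Relators are elements of a free group, and their order is ignored. As in \cite{B}, a \emph{move} replaces one relator $r_i$ by $r_i^{-1}$, by $ur_iu^{-1}$, or by $r_i\,ur_j^{\pm1}u^{-1}$, where $j\ne i$ and $u$ is any word. To \emph{stabilise} is to adjoin new generators, each of which is also a new relator.

\begin{lemma}\label{l:double}
If $\Q$, or a stabilisation of $\Q$, can be trivialised in $M$ moves, then $\area_\Q(c)\le2^M$ for every generator $c$ of $\Q$.
\end{lemma}

\begin{proof}
Erase the new generators, if any, throughout the sequence of moves. At the start every relator has area at most $1$ over $\Q$. Area is subadditive and is unchanged by inversion and conjugation, so a move at most doubles the largest area of a relator. At the end, $c$ is a relator.
\end{proof}

A \emph{diagram} is a finite, connected, simply connected plane 2-complex whose oriented edges are labelled by letters. We use van Kampen's Lemma in the following form \cite[\S V.1]{LS}. If a reduced word $v$ is a product of conjugates of cyclically reduced words $\rho_1,\dots,\rho_N$, then $v$ is the boundary label of a diagram whose 2-cells are labelled by a sublist of $\rho_1,\dots,\rho_N$. Conversely, the boundary label of any diagram is a product of conjugates of the labels of its 2-cells, one for each cell.

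\section{Triviality and the Lower Bound}\label{s:lower}

In this section and the next we deduce Theorem~\ref{t:main} from Theorem~\ref{t:area}. Since $a_0$ has infinite order, $\area_\PP(a_0)=\area^*_\PP(a_0)=\infty$. So Theorem~\ref{t:area}, with $a=a_1$, $(u_0,\dots,u_3)=(a_0,w,a_0,w)$ and $v=a_0$, gives
\begin{equation}\label{e:key}
\area_{\PP_w}(a_0)\ge\area^*_\PP(w).
\end{equation}
By Lemma~\ref{l:double}, this implies the lower bound in (2).

If $w\ne1$ in $|\PP|$, then $w$ has infinite order and the right side of \eqref{e:key} is infinite, so $a_0\ne1$ in $|\PP_w|$. If $w=1$ in $|\PP|$, then $a_0=\hat a_0=1$ in $|\PP_w|$, and the other generators die because $|\ul\PP|$ is trivial. This proves (1).

\section{The Upper Bound}\label{s:upper}

If a generator $c$ is a relator, then one move erases a letter $c^{\pm1}$ from any other relator, because $(uc^{\pm1}v)(v^{-1}c^{\mp1}v)=uv$.

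Assume the hypotheses of Theorem~\ref{t:main}(2), and write $w$ as a product of $\area_\PP(w)$ conjugates of elements of $\R^{\pm1}$. Multiply $\hat a_1a_0\hat a_1^{-1}w^{-1}$ by these factors in turn, and conjugate the result to obtain the relator $a_0$. Use it to change each $r\in\R$ into $\ul r$, and then trivialise $\ul\PP$. In at most
$$\area_\PP(w)+1+\sum_{r\in\R}|r|_0+\acc(\ul\PP)$$
moves we have turned half of the relators into $a_0,\dots,a_d$, without using or altering the others. Treating the other half in the same way completes the proof of Theorem~\ref{t:main}.\qed

\begin{remark}\label{r:false}
Take $\PP=\langle a_0,a_1\mid a_1^2a_0a_1^{-1}a_0^{-1}\rangle$, which presents the Baumslag--Solitar group $\mathrm{BS}(1,2)$, and let $w$ be empty. The hypotheses of Theorem~\ref{t:main} hold, and the bound printed in \cite{B} reads $\acc(\PP_w)\le4$. None of the four relators is a generator, so each of four moves would have to turn a relator into a generator. The relators abelianise to the standard basis of $\Z^4$, so each move in turn would have to be a conjugation. But $a_1^2a_0a_1^{-1}a_0^{-1}$ is not conjugate to a generator.
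\end{remark}

\section{Area in Twisted Doubles}\label{s:area}

We now prove Theorem~\ref{t:area}. Put $N=\area_\Q(v)$. We may assume that $N<\area^*_\PP(u_i)$ for each $i$, and we must show that $\area_\PP(v)\le N$. Note that $N$ is finite, that no $u_i$ is the empty word, and that
\begin{equation}\label{e:small}
\area_\PP(u_i^pa^q)\le N\quad\Longrightarrow\quad p=q=0.
\end{equation}
Indeed, $u_i^pa^q=1$ in $|\PP|$ forces $q=0$ by the hypotheses on $a$, and then $p=0$ because $N<\area^*_\PP(u_i)$.

\subsection{A diagram with the fewest squares}
Take a new letter $s$, write $b=sas^{-1}$ and $c=s^{-1}as$, and for $p\in\Z$ put
$$\rho_p=b\,u_0^p\,b^{-1}u_1^{-p},\qquad\sigma_p=c\,u_2^p\,c^{-1}u_3^{-p}.$$
Thus $\rho_0=\sigma_0=1$, and the inverses of $\rho_p$ and $\sigma_p$ are cyclic permutations of $\rho_{-p}$ and $\sigma_{-p}$.

Substitute $sgs^{-1}$ for $\hat g$, for every $g\in\A$. This fixes $v$, and it sends each relator of $\Q$ to a conjugate of $\rho_1$, of $\sigma_1$, or of an element of $\R$. So, in $F(\A\cup\{s\})$, the word $v$ is a product of at most $N$ conjugates of elements of $\R^{\pm1}$ and some conjugates of words $\rho_p,\sigma_p$ with $p\ne0$. Among all such products choose one with the fewest factors of the second kind, and let $D$ be a diagram for it given by van Kampen's Lemma.

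Call the 2-cells of the second kind \emph{squares}. If $D$ has no squares, then $\area_\PP(v)\le N$, as required. We assume that it has some and derive a contradiction.

\subsection{Counting corners}
The boundary of a square, which we always read anticlockwise, consists of four $s$-edges separated by four paths. We call these paths its \emph{corners}. Their labels, in cyclic order, are
$$a,\quad u_i^p,\quad a^{-1},\quad u_{i+1}^{-p}\qquad(i\in\{0,2\},\ p\ne0).$$
We \emph{mark} the second and the fourth.

The letter $s$ occurs neither in $v$ nor in $\R$, so every $s$-edge of $D$ has a square on both sides. Place a vertex in each square and draw an edge across each $s$-edge. This gives a 4-valent plane graph, possibly with loops. Let $\Lambda$ be an innermost component, that is, one whose bounded faces contain no other component.

Each corner of a square of $\Lambda$ lies in a face of $\Lambda$, and the corners in a given face fit together into a closed path. To pass from one corner to the next, cross the $s$-edge that follows it, and take the corner that follows this edge in the square on the other side. If the face is bounded, this path is the boundary cycle of the subdiagram formed by the cells of $D$ lying wholly in the face. That subdiagram has no squares, because $\Lambda$ is innermost. Hence \emph{the product of the corner labels of a bounded face has area at most $N$ over $\PP$.}

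If a bounded face had exactly one marked corner, this product would be conjugate to some $u_i^pa^q$ with $p\ne0$, contrary to \eqref{e:small}. So
\begin{equation}\label{e:one}
\text{no bounded face has exactly one marked corner.}
\end{equation}
Let $\Lambda$ have $\nu$ vertices. It has $2\nu$ edges, and so $\nu+1$ bounded faces by Euler's formula. There are only $2\nu$ marked corners. Therefore some bounded face $\Phi$ has fewer than two, and by \eqref{e:one} it has none.

\subsection{Merging two squares}
The corners of $\Phi$ are all labelled $a^{\pm1}$, and by \eqref{e:small} the exponents sum to zero. Going round $\Phi$, we therefore find a place where $a$ is followed by $a^{-1}$ and a place where $a^{-1}$ is followed by $a$.

At one of these places, the two corners belong to different squares. For if they belong to the same square, then the two $s$-edges flanking one of its marked corners coincide in $D$. That marked corner is then the only corner of its face, which by \eqref{e:one} is the unbounded face. This cannot happen at both places, since in its square the marked corner follows $a$ in the first case and $a^{-1}$ in the second.

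Erase the $s$-edge that separates the two different squares at this place. In a $\rho$-square the $s$-edges point towards the unmarked corners, and in a $\sigma$-square they point away. So the two squares are of the same type, say $\rho_p$ and $\rho_q$; the other type is handled identically. The label of the merged cell is freely equal to
$$(u_0^pb^{-1}u_1^{-p}b)(b^{-1}u_1^{-q}bu_0^q)\quad\text{or}\quad(u_1^{-p}bu_0^pb^{-1})(bu_0^qb^{-1}u_1^{-q}),$$
and both words are conjugate to $\rho_{p+q}$. By the converse part of van Kampen's Lemma, $v$ is a product of the permitted form with fewer factors of the second kind. This contradiction proves Theorem~\ref{t:area}.\qed

\section{The Seed Group}\label{s:seed}

Let $S=|\Sigma|$ and $y=txt^{-1}$, so that the defining relation is $yxy^{-1}=x^2$. The \emph{height} of an element of $S$ is its exponent sum in $t$. There is a homomorphism from $S$ to the group of germs at $+\infty$ of increasing homeomorphisms of $\mathbb R$, given by
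$$x(z)=z+1,\qquad t(z)=2^z.$$
Indeed, these formulae give $y(z)=2z$, so the relation holds. In particular $x$ has infinite order. Height shows that $t$ has infinite order and that $\langle x\rangle\cap\langle t\rangle=\{1\}$.

\subsection{The words}
Define
$$V_1=x^{17},\qquad V_{m+1}=tV_mt^{-1}\,x\,tV_m^{-1}t^{-1},\qquad w_m=V_mxV_m^{-1}x^{-1},$$
and let $e_1=17$ and $e_{m+1}=2^{e_m}$. By induction, $V_m$ has length $11\cdot2^m-5$, no prefix of $V_m^{\pm1}$ has negative height, and $V_m=x^{e_m}$ in $S$. So $w_m$ is trivial in $S$ and has length at most $22\cdot2^m-8$. Also $e_m>\Delta(m+1)$ for all $m$, since $\Delta(2)=16$.

\subsection{A weighted exponent sum}
Define $f\colon S\to\Z$ as follows. If $g$ has height $0$ and germ $2^iz+j$, where $i,j\in\Z$ and $i\ge0$, put $f(g)=j$. Otherwise put $f(g)=0$.

In the Cayley graph of $S$, give the edge from $g$ to $gt$ the weight $f(g)$, and give all $x$-edges weight $0$. Let $I_g(v)$ be the sum of the weights along the path that starts at $g$ and spells $v$, where an edge traversed backwards counts negatively. Free reduction of $v$ does not change this sum.

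\begin{lemma}\label{l:sum}
If $v=1$ in $S$, then $|I_g(v)|\le\area^*_\Sigma(v)$ for every $g\in S$.
\end{lemma}

\begin{proof}
Put $h(g)=f(g)-f(gy^{-1})$. Right multiplication by $y^{-1}$ turns the germ $2^iz+j$ into $2^{i-1}z+j$. So $h(g)=j$ if $g$ has height $0$ and germ $z+j$ with $j\in\Z$, and $h(g)=0$ otherwise. It follows that $h(gx)-h(g)\in\{0,1\}$ for all $g$. The four $t$-edges of the relator give
$$I_g(r)=f(g)-f(gy)+f(gyx)-f(gyxy^{-1})=h(gyx)-h(gy)\in\{0,1\}.$$
Now $I_g$ is additive on words that are trivial in $S$, and $I_g(uru^{-1})=I_{gu}(r)$. Hence $|p|\,|I_g(v)|=|I_g(v^p)|\le\area_\Sigma(v^p)$ for all $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:seed}}
Let $m\ge2$, put $e=e_{m-1}$, and let $g$ have height $0$. When $V_m$ is read from $g$, the two subwords $V_{m-1}^{\pm1}$ stay at positive height, where $f$ vanishes. The four remaining $t$-edges give
$$I_g(V_m)=f(g)-f(gy^e)+f(gy^ex)-f(gy^exy^{-e}).$$
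For $g=y^{-1}$, the four elements on the right have germs
$$z/2,\qquad2^{e-1}z,\qquad2^{e-1}z+2^{e-1},\qquad z/2+2^{e-1},$$
so the sum is $2^{e-1}$. For $g=y^{-1}x$, each of these germs is increased by $1/2$, so no constant term is an integer and the sum is $0$. Since $V_m$ commutes with $x$ in $S$,
$$I_{y^{-1}}(w_m)=I_{y^{-1}}(V_m)-I_{y^{-1}x}(V_m)=2^{e-1}\ge2^{\Delta(m)}.$$
Lemma~\ref{l:sum} completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:tower}}
Let $m=\lfloor\log_2n\rfloor$. Take $w=w_m$ if $m\ge2$, and let $w$ be empty otherwise. Theorem~\ref{t:main} applies to $\Sigma$, with $a_0=t$, $a_1=x$ and $\ul r=x^{-1}$, and gives presentations of length about $44n$. To halve this, we replace the relator containing $\hat w$ by one of the kind used by Higman \cite{H}:
$$\Q=\langle t,x,\hat t,\hat x\mid r,\ \hat r,\ \hat xt\hat x^{-1}w^{-1},\ x\hat tx^{-1}\hat t^{-2}\rangle.$$
Let $\Q_n$ be $\Q$ stabilised by $k-4$ generators. Its total length is at most
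$$9+9+(3+22n-8)+5+(k-4)=22n+k+14.$$

The moves of Section~\ref{s:upper} turn the third and first relators into $t$ and $x$. Erasing $x^{\pm1}$ from the fourth and inverting gives $\hat t$. Erasing $\hat t^{\pm1}$ from $\hat r$ and inverting then gives $\hat x$. So $\Q_n$ can be trivialised, in at most $\area_\Sigma(w)+14$ moves.

If $m\le1$, then (3) holds because $\Delta(m)\le4$ and four relators must be changed. If $m\ge2$, apply Theorem~\ref{t:area} with $a=x$, $(u_0,\dots,u_3)=(t,w,t,t^2)$ and $v=t$. Together with Theorem~\ref{t:seed}, it gives
$$\area_\Q(t)\ge\area^*_\Sigma(w_m)\ge2^{\Delta(m)},$$
and (3) follows from Lemma~\ref{l:double}.\qed

\section{Final Remarks}

\subsection{The exact growth}
As in \cite{B}, the lower bound in Theorem~\ref{t:tower} is sharp up to rescaling. Let $\alpha_m=\area_\Sigma(V_mx^{-e_m})$, so that $\alpha_1=0$. Rewriting $y^exy^{-e}$ as $x^{2^e}$ takes $2^e-1$ applications of $r$. Thus $\alpha_{m+1}\le2\alpha_m+e_{m+1}$, and $\alpha_m\le2e_m$ by induction. Hence $\area_\Sigma(w_m)\le4e_m\le4\Delta(m+2)$, and
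$$\Delta(\lfloor\log_2n\rfloor)\le\acc(\Q_n)\le4\Delta(\lfloor\log_24n\rfloor)+14.$$

\subsection{Tietze moves}
An empty relator has area $0$. So Lemma~\ref{l:double}, and with it the lower bounds in Theorems~\ref{t:tower} and~\ref{t:main}, remain valid if one may also insert and delete empty relators.

\end{document}
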